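\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{result}{Result}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\bar X_n}

\title{One Rare-Event Simulation Scheme for All Path Events of Random Walks and Compound Poisson Processes with Arbitrary Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
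We construct an importance sampling scheme for random walks and compound Poisson processes in $\R^d$ that has no tuning parameter and does not depend on the event being estimated. The only assumption is that the increments have a finite mean. For every measurable set of paths and every $\eps>0$, the estimator is almost surely bounded by a constant times the probability of an $\eps$-enlargement of the set. For regularly varying increments, this gives strong efficiency simultaneously for all the multiple jump events of Chen, Blanchet, Rhee and Zwart, with bounded relative moments of every order. Dependent coordinates and ties between optimal jump patterns are allowed. For Weibull and light tails, it gives logarithmic efficiency. We also determine when a single sampler can be strongly efficient for all level exceedance events: given a moment of order above one, this happens exactly when the right tail is dominatedly varying.
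\end{abstract}

\section{Introduction}

This paper develops one importance sampling scheme that serves every path event of a random walk or a compound Poisson process, whatever the tails of its increments. Let $\X$ be such a process in $\R^d$, with time and space scaled by $n$. We wish to estimate $\P(\X\in A)$ for a set of paths $A$. To do so we draw $\X$ from a measure $\Q_n$ and return $Z_n=\1_{\{\X\in A\}}\,d\P/d\Q_n$. The estimator is strongly efficient if its relative error stays bounded as $n\to\infty$; see \cite{AG} for background.

Efficient samplers are usually derived from a large deviations analysis of the particular event, so they depend both on the event and on the type of tail. We review the two main cases.

For light tails, one mixes exponential tilts attached to the dominating points of the event \cite{SB}. Sample path versions are studied in \cite{Sad,DM}. A tilt that accounts only for the most likely path can fail \cite{GW}, and this led to the state-dependent schemes of \cite{DW}. Mixtures that serve many finite-dimensional sets or many thresholds at once appear in \cite{BNW,GJ}.

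For regularly varying tails, events caused by one big jump are treated in \cite{DLW,BG,BL}. The closest work to ours is that of Chen, Blanchet, Rhee and Zwart \cite{CBRZ}, which rests on the sample path large deviations of \cite{RBZ}. They consider processes with independent coordinates, and sets $A$ that have a unique cheapest vector $l^*$ of jump counts and are bounded away from the step functions that cost no more. They mix $\P$ with $\P$ conditioned on having enough jumps above a threshold $\gamma$, and they prove that some $\gamma$ makes the estimator strongly efficient. The vector $l^*$ solves an integer program, and $\gamma$ is worked out separately for each application. Wang and Rhee \cite{WR} extend this design to L\'evy processes with infinite activity.

For Weibull and lognormal tails, sample path large deviations are available \cite{BBRZ,SR}, but we know of no sampler with a guarantee for general sets of paths. Deo and Murthy \cite{DeM} obtain logarithmic efficiency across light and heavy tails with little knowledge of the model. Their setting is a different one: an asymptotically homogeneous function of a random vector of fixed dimension.

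Our measure $\Q_n$ depends only on $n$ and the law of the process. If the increments have a finite mean, then for every measurable $A$ and every $\eps\in(0,1)$,
\begin{equation}\label{eq:intro}
Z_n\le C(A,\eps)\,\P(\X\in A^\eps)\qquad\text{almost surely, for all large }n.
\end{equation}
Here $A^\eps$ consists of the paths that match a path of $A$ up to a relative error $\eps$; see Definition~\ref{def:enl}. The ratio of the probabilities of $A^\eps$ and $A$ therefore controls all relative moments of $Z_n$.

The idea behind the scheme is as follows. Large jumps are sorted into finitely many cells, and all cells are given the same arrival rate. The time axis is cut into segments on which the small jumps have little variation, and each segment receives a randomly chosen exponential tilt. A path is then described by a word, with one letter for each large jump and one for each segment. By Higman's lemma \cite{Hig}, finitely many words account for the whole of $A$, and the sampler does not need to know them. We borrow the defensive mixture from \cite{Hes}, the separation of large jumps by a threshold from \cite{DLW,CBRZ}, and tilting at a dominating point from \cite{SB}. Higman's lemma takes over the role that a finite set of minimal jump vectors plays in \cite{CBRZ}.

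The contributions of the paper are the following.
\begin{itemize}
\item We give an explicit sampler that generates $O(n)$ increments per replication on average, and we prove \eqref{eq:intro} with no hypothesis on $A$ and none on the law beyond a finite mean (Theorem~\ref{thm:main}).
\item We deduce that this one sampler is strongly efficient for all the events of \cite{CBRZ}, with no $l^*$ or $\gamma$ to be found. Independence of the coordinates and uniqueness of $l^*$ are not needed, and dominated variation replaces regular variation (Corollary~\ref{cor:cones}). For Weibull and light tails, the same sampler is logarithmically efficient (Corollary~\ref{cor:log}).
\item One would like a single sampler to be strongly efficient for all tails. We prove that this is impossible and that dominated variation is the exact boundary (Theorem~\ref{thm:iff}). We also show that \eqref{eq:intro} is false, for every sampler, if $A^\eps$ is replaced by the ordinary Skorokhod neighborhood (Proposition~\ref{prop:neg}).
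\end{itemize}
These results concern the dependence on $n$. The constants in our proofs are very large, and for a general $A$ the proof does not compute them. We make no claim about practical performance at moderate $n$.

Section~\ref{sec:prelim} contains the notation and the results that we quote. Section~\ref{sec:main} describes the scheme and states the main results. Sections~\ref{sec:ruin} and~\ref{sec:queue} apply them to ruin probabilities and queueing networks. The main results are proved in Section~\ref{sec:proofs}.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Notations}

Let $|\cdot|$ be the Euclidean norm. Let $\D$ be the space of RCLL functions from $[0,1]$ to $\R^d$ that vanish at $0$, and write $\Delta\xi(t)=\xi(t)-\xi(t^-)$. A \emph{time change} is an increasing homeomorphism $\lambda$ of $[0,1]$. The Skorokhod metric is $d_J(\xi,\eta)=\inf_\lambda\|\lambda-id\|_\infty\vee\|\xi\circ\lambda-\eta\|_\infty$.

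Let $W,W_1,W_2,\ldots$ be i.i.d.\ in $\R^d$ with $m\triangleq\E|W|<\infty$. Fix $\mu\in\R^d$ and set
\[
\X(t)=\frac1n\sum_{k=1}^{N(nt)}W_k-\mu t,\qquad t\in[0,1].
\]
In the \emph{walk case}, $N(t)=\lfloor t\rfloor$. In the \emph{Poisson case}, $N$ is an independent Poisson process of rate one, and $n$ need not be an integer. Any other rate $r$ reduces to rate one on replacing $W$ by $rW$ and $n$ by $rn$.

A \emph{configuration at scale $n$} is a finite list $\omega$ of times $t_k$ and jumps $y_k\in\R^d$. We require $0<t_1<t_2<\cdots<1$ in the Poisson case, and $t_k=k/n$ for $1\le k\le n$ in the walk case. Its path is $\xi_\omega(t)=\sum_{t_k\le t}y_k-\mu t$. We regard $\P$ as the law of the configuration with jumps $W_k/n$, whose path is $\X$.

Let $\Q$ be a probability measure on configurations, and let $L$ be the reciprocal of the density of its absolutely continuous part with respect to $\P$. The second moment of the importance sampling estimator of an event $B$ is $\mathcal M(\Q,B)\triangleq\E[L;B]$. By the Cauchy--Schwarz inequality,
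\begin{equation}\label{eq:CS}
\P(B)^2\le\Q(B)\,\mathcal M(\Q,B)
\end{equation}
whenever $\mathcal M(\Q,B)<\infty$. A sequence $\Q_n$ is \emph{strongly efficient} for events $B_n$ if $\mathcal M(\Q_n,B_n)=O(\P(B_n)^2)$. It is \emph{logarithmically efficient} if $\log\mathcal M(\Q_n,B_n)/\log\P(B_n)\to2$.

Let $\pi_\eps(y)=y/\max(1,\eps|y|)$ be the projection onto the ball of radius $1/\eps$. Let $T_\eps\xi$ be the path obtained from $\xi$ by replacing each jump $y$ with $\pi_\eps(y)$. For an interval $H$, set
\[
v_\eta(H)\triangleq\sum_{t\in H}\min(|\Delta\eta(t)|,1),\qquad v_\eta\triangleq v_\eta(0,1].
\]

\begin{defn}\label{def:enl}
Let $A\subseteq\D$ and $\eps\in(0,1)$. The \emph{enlargement} $A^\eps$ is the set of $\eta\in\D$ for which there are $\xi\in A$ and a time change $\lambda$ with $\|\lambda-id\|_\infty\le\eps$ such that $e=T_\eps\eta-(T_\eps\xi)\circ\lambda$ satisfies
\[
|e(t)-e(s)|\le\eps\big(1+v_\eta(s,t]\big)\qquad\text{for all }0\le s<t\le1.
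\]
We call $\xi$ a \emph{witness} for $\eta$.
\end{defn}

In words, the error on any interval is small relative to one plus the variation on that interval, and jumps larger than $1/\eps$ are compared by direction only. If $\eta$ has finitely many jumps, then
\begin{equation}\label{eq:jumps}
\|e\|_\infty\le\eps(1+v_\eta),\qquad \big|\pi_\eps(\Delta\eta(t))-\pi_\eps(\Delta\xi(\lambda(t)))\big|\le2\eps\quad\text{for all }t.
\end{equation}
The measurability of $A^\eps$ plays no role: $\P(\X\in A^\eps)$ may be read as an inner probability throughout.

\subsection{Preliminaries}

A positive tail function $\bar F$ is \emph{dominatedly varying} if $\liminf_{x\to\infty}\bar F(2x)/\bar F(x)>0$. It is then bounded below by a negative power of $x$ for large $x$. The next assumption is used only in Corollary~\ref{cor:cones} and Section~\ref{sec:queue}.

\begin{assumption}\label{ass:cones}
We have $\mu=\E W$ and $\E|W|^{1+\kappa}<\infty$ for some $\kappa\in(0,1]$. The vector $W$ takes values in a union of closed cones $\mathcal C_1,\ldots,\mathcal C_p$ that meet pairwise only at the origin. Each tail $\bar F_i(x)=\P(W\in\mathcal C_i,\,|W|>x)$ is dominatedly varying.
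\end{assumption}

For $l\in\mathbb Z_+^p$, let $\D_l$ be the set of step functions with exactly $l_i$ jumps in $\mathcal C_i$ for each $i$, and no other jumps. The jump times range over $(0,1)$ in the Poisson case and over $(0,1]$ in the walk case. Set
\[
h_l(n)\triangleq\prod_{i=1}^p\big(n\bar F_i(n)\big)^{l_i}.
\]
The models of \cite{CBRZ} satisfy Assumption~\ref{ass:cones}. The cones are the positive half-axes for their compound Poisson process, and the two half-lines for their random walk. There $\bar F_i$ is regularly varying with index $-\beta_i<-1$, and the cost of $l$ is $\mathcal I(l)=\sum_i(\beta_i-1)l_i$.

\begin{result}[\cite{RBZ}; see Section 2.2 of \cite{CBRZ}]\label{res:RBZ}
Under the hypotheses of Theorem 3.2, 3.6 or 3.9 of \cite{CBRZ}, there is an $l^*$ such that $\P(\X\in A)=\Theta(h_{l^*}(n))$, and $d_J(A,\D_l)>0$ for every $l\ne l^*$ with $\mathcal I(l)\le\mathcal I(l^*)$.
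\end{result}

The second statement is part of those hypotheses. They are phrased in the product Skorokhod metric, which is at most $d_J$.

\begin{result}[Higman's lemma \cite{Hig}]\label{res:Hig}
Let an alphabet carry a reflexive and transitive relation $\le$ such that every infinite sequence of letters $a_1,a_2,\ldots$ has $a_i\le a_j$ for some $i<j$. Say that a word $b_1\cdots b_s$ dominates a word $a_1\cdots a_r$ if there are $i_1<\cdots<i_r$ with $a_k\le b_{i_k}$ for all $k$. Then every set of finite words has a finite subset such that each word of the set dominates a word of the subset.
\end{result}

\begin{result}[Bennett's inequality in maximal form; see \cite{Fre}]\label{res:Ben}
Let $U$ be a real centered random walk or compensated compound Poisson process on a finite time interval. Suppose that its jumps are at most $b$ in absolute value and that its final variance is at most $\sigma^2$. Then $\P(\sup|U|\ge x)\le2(e\sigma^2/(bx))^{x/b}$ for all $x>0$.
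\end{result}

\section{Main results}\label{sec:main}

\subsection{The sampling scheme}

The importance distribution is a mixture of measures $\Q_{n,j}$, one for each level of resolution $j\ge1$. Fix $j$ and set
\[
\rho=2^{-j},\qquad\delta=\rho^2,\qquad\gamma=\rho^4,\qquad Y=W/n.
\]
A jump $y$ is \emph{small} if $|y|\le\gamma$ and \emph{large} otherwise. Level $j$ is \emph{in use} if $j\le\log\log n$ and $\P(|Y|\le\gamma)>0$. Each level is in use for all large $n$.

\paragraph{Large jumps.}
Divide $\{|y|>\gamma\}$ into \emph{cells} according to which cube of a grid of side $\rho\gamma/d$ contains $\pi_\rho(y)$. The number $D$ of cells is finite. Under $\Q_{n,j}$, each cell $c$ with $\P(Y\in c)>0$ produces jumps distributed as $Y$ given $Y\in c$. In the Poisson case they arrive at rate $1/D$. In the walk case each step is such a jump with probability $1/(nD)$, except the last step, for which the probability is $1/(2D)$. All other steps are small.

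The \emph{class} of a large jump is its cell, except that a jump at time $1$ belongs to a separate \emph{terminal} copy of its cell. Put $p_n(c)=n\P(Y\in c)$ for an ordinary class and $p_n(c)=\P(Y\in c)$ for a terminal class.

\paragraph{Small jumps.}
Write $\hat y=(y,|y|)\in\R^{d+1}$. For $\theta\in\R^{d+1}$, define
\begin{align*}
m_n&=n\E[\hat Y;|Y|\le\gamma],&\Lambda_n(\theta)&=n\E[e^{\theta\cdot\hat Y}-1-\theta\cdot\hat Y;|Y|\le\gamma]&&\text{(Poisson case)},\\
m_n&=n\E[\hat Y\,|\,|Y|\le\gamma],&\Lambda_n(\theta)&=n\log\E[e^{\theta\cdot\hat Y}\,|\,|Y|\le\gamma]-\theta\cdot m_n&&\text{(walk case)}.
\end{align*}
The function $\Lambda_n$ is finite, smooth, convex and non-negative. Also $|m_n|\le2m$, and $m_n\to\E\hat W$.

For an interval $H$, let $z(H)$ be the sum of $\hat y$ over the small jumps in $H$. We call its last coordinate the \emph{small variation} of $H$. The \emph{active time} $\tilde s(H)$ is the length of $H$ in the Poisson case, and $1/n$ times the number of small steps in $H$ in the walk case. Put $u(H)=z(H)-\tilde s(H)m_n$.

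\emph{Tilting by $\theta$} multiplies the intensity of the small jumps by $e^{\theta\cdot\hat y}$. In the walk case it multiplies their law by this factor and normalizes. On $H$ this change of measure has density $\exp\{\theta\cdot u(H)-\tilde s(H)\Lambda_n(\theta)\}$.

Set $\tau_0=0$. Let $\tau_i$ be the first time $t>\tau_{i-1}$ at which $t-\tau_{i-1}$ plus the small variation of $(\tau_{i-1},t]$ is at least $\rho$. In the walk case, $t$ ranges over the multiples of $1/n$. If there is no such $t\le1$, set $\tau_i=1$. This cuts $(0,1]$ into \emph{segments} $(\tau_{i-1},\tau_i]$, $1\le i\le K$. We write $s_i$ for the length of the $i$-th segment, and $z_i,\tilde s_i,u_i$ for its values of $z,\tilde s,u$.

\paragraph{The tilts.}
Let $G$ be the set of points of $\frac{\delta}{d+1}\mathbb Z^{d+1}$ in the unit ball. For $g\in G$ and $\sigma=(1+\delta)^{-r}$ with $r\in\mathbb Z_+$, consider the concave function
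\begin{equation}\label{eq:Phi}
\Phi_{g,\sigma}(\theta)=\theta\cdot g-\sigma\Lambda_n(\theta)-2\delta|\theta|.
\end{equation}
Call $(g,\sigma)$ \emph{admissible} if $\Phi_{g,\sigma}(\theta)\to-\infty$ as $|\theta|\to\infty$. In that case, let $\theta_{g,\sigma}$ be a maximizer. Define a probability distribution $w$ on finitely many tilts as follows.
\begin{itemize}
\item Each admissible pair with $r\le\log n$ gives weight $2^{-r-2}|G|^{-1}e^{-2|\theta_{g,\sigma}|/n}$ to $\theta_{g,\sigma}$.
\item The tilt $\theta^\circ=(0,\ldots,0,1/\gamma)$ gets weight $1/4$.
\item The remaining weight, which is at least $1/4$, goes to $\theta=0$.
\end{itemize}
Under $\Q_{n,j}$, a new tilt is drawn from $w$ at the start of each segment, and it governs the small jumps until that segment ends.

\paragraph{The estimator.}
The density of $\Q_{n,j}$ with respect to $\P$ is
\begin{equation}\label{eq:density}
R_{n,j}=R^{\rm large}\prod_{i=1}^K\Big(\sum_\theta w(\theta)\,e^{\theta\cdot u_i-\tilde s_i\Lambda_n(\theta)}\Big).
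\end{equation}
Let $c_1,\ldots,c_k$ be the classes of the large jumps. In the Poisson case, $R^{\rm large}=e^{n\P(|Y|>\gamma)-q}\prod_l(Dp_n(c_l))^{-1}$, where $q\le1$ is the fraction of cells with positive probability. In the walk case, $R^{\rm large}$ is the product over the steps of the ratio of the $\Q_{n,j}$- and $\P$-probabilities of the observed outcome, which is either ``small'' or a cell. Since $(1-1/n)^{n-1}/2\ge1/6$, in both cases
\begin{equation}\label{eq:large}
R^{\rm large}\ge\frac16\prod_{l=1}^k\frac1{Dp_n(c_l)}.
\end{equation}
Finally, with sums over the levels in use, let
\begin{equation}\label{eq:Z}
\Q_n=w_0\P+\sum_j2^{-j-1}\Q_{n,j},\qquad Z_n=\frac{\1_{\{\X\in A\}}}{w_0+\sum_j2^{-j-1}R_{n,j}},
\end{equation}
where $w_0\ge1/2$ is the remaining mass. Under $\Q_n$, the estimator $Z_n$ is unbiased for $\P(\X\in A)$. The set $A$ enters only through one membership test, so the same weighted sample serves all events.

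In addition to the conditional sampling used in \cite{CBRZ}, the scheme needs the maximizers of \eqref{eq:Phi} and draws from the tilted laws. We count each draw as one operation.

\begin{prop}\label{prop:cost}
Under $\Q_{n,j}$ the number of segments is almost surely finite. The set-up consists of $(\log n)^{O(1)}$ cell probabilities and concave maximizations in dimension $d+1$. After the set-up, one replication generates $O(n)$ jumps and uses $O(n\log\log n)$ operations in expectation, apart from the membership test.
\end{prop}

\subsection{Efficiency}

\begin{thm}\label{thm:main}
Assume only that $\E|W|<\infty$, and let $\eps\in(0,1)$.
\begin{enumerate}
\item[(i)] For every measurable $A\subseteq\D$ there is a constant $C$ such that, for all large $n$,
\begin{equation}\label{eq:main}
Z_n\le C\,\P(\X\in A^\eps)\qquad\text{almost surely}.
\end{equation}
In particular, $\E^{\Q_n}Z_n^p\le C^{p-1}\,\P(\X\in A)\,\P(\X\in A^\eps)^{p-1}$ for every $p\ge1$.
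\item[(ii)] For every $V<\infty$ there are constants $C$ and $n_V$, independent of $A$, such that \eqref{eq:main} holds on the event $\{v_{\X}\le V\}$ for all $n\ge n_V$ and all measurable $A$.
\end{enumerate}
\end{thm}

Thus the estimator is strongly efficient whenever $\P(\X\in A^\eps)=O(\P(\X\in A))$ for some $\eps$. The first corollary verifies this condition for multiple jump events.

\begin{corol}\label{cor:cones}
Let Assumption~\ref{ass:cones} hold. Suppose that $\P(\X\in A)\ge n^{-M}$ for some $M$ and all large $n$, and that every $l\in\mathbb Z_+^p$ satisfies
\begin{equation}\label{eq:alt}
d_J(A,\D_l)>0\qquad\text{or}\qquad h_l(n)=O\big(\P(\X\in A)\big).
\end{equation}
Then there is a constant $C$ such that $Z_n\le C\,\P(\X\in A)$ almost surely for all large $n$. In particular, this holds under the hypotheses of Theorem 3.2, 3.6 or 3.9 of \cite{CBRZ}.
\end{corol}

\begin{rmk}
The conclusion is stronger than strong efficiency, because it bounds the relative moments of all orders. With the single cone $\mathcal C_1=\R^d$, the coordinates may have any dependence. Condition \eqref{eq:alt} also allows several jump vectors to be optimal.
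\end{rmk}

\begin{corol}\label{cor:log}
Let $b_n\to\infty$ and $0<I<\infty$. Suppose that
\[
\lim_{n\to\infty}\frac{\log\P(\X\in A)}{b_n}=\lim_{\eps\downarrow0}\limsup_{n\to\infty}\frac{\log\P(d_J(\X,A)\le\eps)}{b_n}=-I,
\]
and that $\limsup_nb_n^{-1}\log\P(\sum_{k\le N(n)}|W_k|>Vn)\to-\infty$ as $V\to\infty$. Then $Z_n$ is logarithmically efficient.
\end{corol}

\begin{rmk}
The first condition holds for every set at which the two bounds of a large deviations principle with good rate function, or of an extended one in the sense of \cite{BBRZ}, agree and are finite and nonzero. For random walks with all exponential moments, such a principle is Mogulskii's theorem \cite[Theorem 5.1.2]{DZ}, and the second condition follows from Chernoff's bound. For the one-dimensional Weibull models of \cite{BBRZ}, the extended principle is the main result of that paper. The second condition then follows by applying it to $\{\xi:\xi(1)\ge V\}$.
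\end{rmk}

\subsection{Limits of universality}

Corollary~\ref{cor:log} gives less than strong efficiency. The next theorem shows that this is unavoidable for a sampler that does not depend on the event, even for the simplest events.

\begin{thm}\label{thm:iff}
Let $d=1$, $\mu=\E W$ and $\E|W|^{1+\kappa}<\infty$ for some $\kappa\in(0,1]$. Suppose that $\bar F(x)=\P(W>x)$ is positive for all $x$, and let $n$ run through the integers. The following are equivalent.
\begin{enumerate}
\item[(a)] $\bar F$ is dominatedly varying.
\item[(b)] For every $a>0$, the measures $\Q_n$ of \eqref{eq:Z} are strongly efficient for $\{\X(1)\ge a\}$.
\item[(c)] Some sequence of probability measures, not depending on $a$, is strongly efficient for $\{\X(1)\ge a\}$ for every $a$ in some non-empty open subinterval of $(0,\infty)$.
\end{enumerate}
\end{thm}

Our scheme is therefore strongly efficient for these events whenever any scheme that is independent of the level can be. Lognormal, Weibull and unbounded light tails all violate (a).

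The last result concerns the form of \eqref{eq:main}. Part (i), applied to a set and its enlargement, shows that the product of their probabilities cannot in general be improved as a bound on the second moment. Part (ii) shows that $A^\eps$ cannot be replaced by a Skorokhod neighborhood.

\begin{prop}\label{prop:neg}
\begin{enumerate}
\item[(i)] Suppose that $\P$ has no atoms, and let $B_0\subseteq B_1$ be events. For every $\Q$ there is an event $B$ with $B_0\subseteq B\subseteq B_1$, $\P(B)\le2\P(B_0)$ and $\mathcal M(\Q,B)\ge\P(B_0)\P(B_1)$.
\item[(ii)] There is a positive $W$ with finite mean such that, for every sequence $\Q_n'$, some measurable $A$ satisfies
\[
\limsup_{n\to\infty}\frac{\mathcal M(\Q_n',\{\X\in A\})}{\P(\X\in A)\,\P(d_J(\X,A)<1/4)}=\infty.
\]
\end{enumerate}
\end{prop}

\section{An application to finite-time ruin probabilities}\label{sec:ruin}

\subsection*{Problem settings}
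Let $d=1$, $W\ge0$ and $\mu=m$. For $a,b>0$ and $c\ge0$, put
\[
A=\Big\{\xi:\ \sup_t\,(\xi(t)-ct)\ge a,\ \ 0\le\Delta\xi(t)\le b\text{ for all }t\Big\},\qquad\psi_n(a,b)=\P(\X\in A).
\]
This is the probability of ruin with no claim above the level $nb$. It is the problem studied for regularly varying tails in \cite[Section 4]{CBRZ}.

\subsection*{Efficiency for arbitrary claim sizes}

\begin{prop}
For every claim size law with finite mean and every $\eps_0\in(0,a)$, there is a constant $C$ such that $Z_n\le C\,\psi_n(a-\eps_0,b+\eps_0)$ almost surely for all large $n$.
\end{prop}

\begin{proof}
Take $\eps$ with $b+2\eps<1/\eps$, and let $\eta=\X\in A^\eps$ have witness $\xi$. By \eqref{eq:jumps}, the jumps of $\eta$ are at most $b+2\eps$, so $T_\eps$ changes neither path. Since $v_\eta(0,t]\le\eta(t)+m$, Definition~\ref{def:enl} gives $(1+\eps)\eta(t)\ge\xi(\lambda(t))-\eps(1+m)$. Hence
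\[
(1+\eps)\sup_t\,(\eta(t)-ct)\ge a-\eps(1+m+2c).
\]
For small $\eps$ we obtain $\P(\X\in A^\eps)\le\psi_n(a-\eps_0,b+\eps_0)$, and Theorem~\ref{thm:main} applies.
\end{proof}

If the claims are regularly varying with index below $-1$ and $a/b$ is not an integer, then for small $\eps_0$ both ruin probabilities have order $(n\P(W>n))^{\lceil a/b\rceil}$ \cite{RBZ,CBRZ}. The estimator is then strongly efficient. For any other law, it is logarithmically efficient as soon as $b_n^{-1}\log\psi_n$ converges near $(a,b)$, for some $b_n\to\infty$, to a finite function that is continuous and nonzero at $(a,b)$.

\section{An application to queueing networks}\label{sec:queue}

\subsection*{Problem settings}
Consider a fluid network with $d$ stations, fed by independent compound Poisson inputs whose job sizes are regularly varying with indices below $-1$. Assumption~\ref{ass:cones} holds with the positive half-axes as cones. The scaled content of a group of stations at time $n$ is $F(\X)$, where $F$ adds a linear drift, applies the reflection map, and sums some coordinates at time $1$. This map is Lipschitz for $d_J$ \cite[Section 14.2]{Whitt}.

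In \cite[Section 6]{CBRZ}, the sampler for $\{F(\X)\ge a\}$ is built from the solution of a nonlinear knapsack problem. That solution is assumed to be unique, and $a$ is assumed to avoid certain critical values. We need only a condition of the latter kind.

\subsection*{Efficiency for all non-critical levels}

\begin{prop}
For these inputs, let $F:\D\to\R$ be any Lipschitz function, and put $a_l=\sup_{\D_l}F$. Suppose that $a<\sup_la_l$ and that $a$ lies outside the countable set $\{a_l:l\in\mathbb Z_+^d\}$. Then the estimator for $A=\{F\ge a\}$ satisfies $Z_n\le C\,\P(\X\in A)$ almost surely for all large $n$.
\end{prop}

\begin{proof}
If $a>a_l$, then $d_J(A,\D_l)>0$ because $F$ is Lipschitz.

If $a<a_l$, then $A$ contains a ball around some $\zeta\in\D_l$. Fix a small $\alpha>0$. Consider the event that the jumps of $\X$ above $\alpha$ match those of $\zeta$ one for one, on the same axes and within $\alpha$ in time and size. By regular variation, its probability is at least a constant times $h_l(n)$. The rest of $\X$ is independent of these jumps, and it tends to zero uniformly in probability. Hence $h_l(n)=O(\P(\X\in A))$.

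The second case occurs for at least one $l$, so $\P(\X\in A)\ge n^{-M}$ for some $M$ and all large $n$. Corollary~\ref{cor:cones} applies.
\end{proof}

\section{Proofs}\label{sec:proofs}

At level $j$, we write $s_*=\rho/(2+4m)$.

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
Whatever the past, a segment uses $\theta=0$ with probability at least $1/4$. The small variation over a time $s_*$ then has mean at most $ms_*\le\rho/4$. By Markov's inequality, with conditional probability at least $1/2$ the segment lasts at least $s_*$ or is the last one. Hence the number of segments has mean at most $8(1+1/s_*)=O(1/\rho)$.

The walk has $n$ steps. In the Poisson case, the expected number of large jumps is at most one, and a segment has at most $2\rho n$ small jumps with $|y|>1/n$. Under the tilt $\theta$, jumps with $|y|\le1/n$ arrive at rate at most $ne^{2|\theta|/n}$, and the segment lasts at most $\rho$. For large $n$, all levels in use have $\gamma n\ge1$, so $\sum_\theta w(\theta)e^{2|\theta|/n}\le4$. The expected number of jumps is thus $O(n)$, uniformly in $j$.

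Since $1/\rho\le\log n$, there are $(\log n)^{O(1)}$ cells and tilts. Each segment has small variation at most $2\rho$, so $\E^{\Q_n}v_{\X}=O(1)$. A sampled path therefore has $O(\log n)$ segments on average at each level in use. Evaluating \eqref{eq:density} takes one pass through the jumps and $(\log n)^{O(1)}$ operations per segment. There are at most $\log\log n$ levels.
\end{proof}

\subsection*{Words and two lemmas}

Fix $\eps\in(0,1)$. Until the end of the proof of Theorem~\ref{thm:main}, the constants in $O(\cdot)$ depend only on $m$ and $|\mu|$. We fix one level $j$, with $\rho\le\eps$ small enough in terms of $\eps$, $m$ and $|\mu|$ for the estimates below. Choose $n_1$ such that, for all $n,n'\ge n_1$, level $j$ is in use and
\begin{equation}\label{eq:n1}
n\ge\frac1{\rho\gamma},\qquad|m_n-m_{n'}|\le\delta,\qquad Dn\,\P(|W|>\gamma n)\le\frac12.
\end{equation}
This is possible because $\E|W|<\infty$.

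Consider a configuration at a scale at least $n_1$. For each segment, the length plus the small variation is at most $2\rho$, and it is at least $\rho$ unless the segment is the last one. Thus $|u_i|=O(\rho)$, and we can choose, by a fixed rule, $g_i\in G$ with $|u_i-g_i|\le\delta$. Put $r_i=\lfloor\log(1/s_i)/\log(1+\delta)\rfloor$.

The \emph{word} of the configuration lists the classes of its large jumps, followed by the pairs $(g_i,r_i)$. A class is comparable only with itself, and $(g,r)\le(g',r')$ means $g=g'$ and $r\le r'$. There are finitely many classes and $G$ is finite, so this alphabet satisfies the hypothesis of Result~\ref{res:Hig}. We write $\omega\preceq\omega'$ if the word of $\omega'$ dominates that of $\omega$. The two configurations may have different scales.

Now fix a configuration $\omega$ at a scale $n_0\ge n_1$. It has $K$ segments and $k$ large jumps, of classes $c_1,\ldots,c_k$, and $k_i$ of these jumps lie in the $i$-th segment. The symbols $\tau_i,s_i,\tilde s_i,z_i,u_i,g_i$ refer to $\omega$. Let $\sigma_i$ be the smallest integer power of $1+\delta$ that is at least $(1+\delta)s_i+\delta/K$. Since $\sum_is_i=1$,
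\begin{equation}\label{eq:sigma}
\delta/K\le\sigma_i=O(\rho),\qquad 1+2\delta\le\bar\sigma\triangleq\sum_i\sigma_i\le1+4\delta,\qquad0\le\sigma_i-s_i\le4\delta.
\end{equation}
Call $\omega$ \emph{admissible at scale $n$} if all the pairs $(g_i,\sigma_i)$ are admissible at scale $n$. In that case, let $\theta_i=\theta_{g_i,\sigma_i}$ and $I_i=\Phi_{g_i,\sigma_i}(\theta_i)\ge0$, and define
\[
\Gamma_n(\omega)\triangleq\prod_{l=1}^kp_n(c_l)\prod_{i=1}^Ke^{-I_i-\delta|\theta_i|/2}.
\]
We shall show that $\Gamma_n(\omega)$ bounds the likelihood ratio on every configuration that dominates $\omega$, and that it is at most a constant times the probability of staying close to $\xi_\omega$. In the two lemmas, $C$ and the meaning of ``large $n$'' depend on $\omega$ only through $K$ and $k$.

\begin{lemma}\label{lem:upper}
For large $n$, the following holds for all configurations $\omega'$ at scale $n$ outside a $\P$-null set that does not depend on $\omega$. If $\omega\preceq\omega'$, then $\omega$ is admissible at scale $n$ and $1/R_{n,j}(\omega')\le C\,\Gamma_n(\omega)$.
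\end{lemma}

\begin{proof}
Consider a segment of $\omega'$ with values $u$ and $\tilde s$. If $|u-g|\le\delta$ and $\tilde s\le\sigma$, then $\Lambda_n\ge0$ gives
\begin{equation}\label{eq:key}
\theta\cdot u-\tilde s\Lambda_n(\theta)\ge\Phi_{g,\sigma}(\theta)+\delta|\theta|\qquad\text{for all }\theta.
\end{equation}
The exponential of the left side is the density of a tilt up to a bounded stopping time, so its $\P$-mean is at most one. If $(g,\sigma)$ is not admissible, then $\Phi_{g,\sigma}$ is bounded below along a sequence with $|\theta|\to\infty$. By Markov's inequality, a segment with $|u-g|\le\delta$ and $\tilde s\le\sigma$ then has probability zero. We discard these countably many null events, and the null event that a large jump falls in a cell of probability zero.

Let $\omega\preceq\omega'$. The letters of $\omega$ are matched with distinct letters of $\omega'$. We bound the factors of \eqref{eq:density} from below.

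\emph{Large jumps.} Every class has $Dp_n(c)\le1$ by \eqref{eq:n1}. We may therefore drop the unmatched jumps from \eqref{eq:large}, which gives $R^{\rm large}\ge\frac16D^{-k}\prod_{l=1}^kp_n(c_l)^{-1}$.

\emph{Matched segments.} The segment matched with the $i$-th segment of $\omega$ has $|u-g_i|\le\delta$, and its length is at most $(1+\delta)^{-r_i}\le(1+\delta)s_i\le\sigma_i$. Hence $(g_i,\sigma_i)$ is admissible. Write $\sigma_i=(1+\delta)^{-r}$. By \eqref{eq:sigma}, $r$ is bounded in terms of $K$, so $r\le\log n$ for large $n$. Keep only the term $\theta_i$ in the factor of this segment. By \eqref{eq:key} and $2/n\le\delta/2$, the factor is at least
\[
2^{-r-2}|G|^{-1}e^{-2|\theta_i|/n}\,e^{I_i+\delta|\theta_i|}\ge C^{-1}e^{I_i+\delta|\theta_i|/2}.
\]

\emph{Unmatched segments.} At most $1+1/s_*$ segments have length at least $s_*$ or come last. Each of them has a factor at least $w(0)\ge1/4$. Any other segment has length $s<s_*$ and small variation at least $\rho-s$. Since $e^x-1\le2x$ on $[0,1]$, we have $\Lambda_n(\theta^\circ)+\theta^\circ\cdot m_n\le2m/\gamma$. Therefore
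\[
\theta^\circ\cdot u-\tilde s\Lambda_n(\theta^\circ)\ge\frac{\rho-s-2ms}{\gamma}\ge\frac{\rho}{2\gamma}\ge4.
\]
The factor of such a segment is at least $e^4/4>1$, so the number of these segments does not matter.

Multiplying the bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lower}
For large $n$, if $\omega$ is admissible at scale $n$, then $\P(\X\in\{\xi_\omega\}^\eps)\ge\Gamma_n(\omega)/C$.
\end{lemma}

\begin{proof}
We construct an event of probability at least $\Gamma_n(\omega)/C$, and then check that on it $\eta=\X$ lies in $\{\xi_\omega\}^\eps$.

\emph{Step 1: the large jumps.} Divide $(0,1]$ into consecutive intervals $H_1,\ldots,H_K$, open on the left, with right endpoints $(\sigma_1+\cdots+\sigma_i)/\bar\sigma$. In the walk case, round these endpoints down to multiples of $1/n$. Let $h_i$ be the length of $H_i$.

Let $E_1$ be the event that, for each $i$, the interval $H_i$ contains exactly $k_i$ large jumps, with the same classes and in the same order as in the $i$-th segment of $\omega$, and that no large jump of an ordinary class occurs at an endpoint. On $E_1$, the active time $\tilde h_i$ of $H_i$ is $h_i$ in the Poisson case and $h_i-k_i/n$ in the walk case. By \eqref{eq:sigma}, for large $n$,
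\begin{equation}\label{eq:h}
(1-5\delta)\sigma_i\le\tilde h_i\le h_i\le\sigma_i.
\end{equation}
In particular $h_i\ge\delta/(2K)$.

In the Poisson case, $\P(E_1)=e^{-n\P(|Y|>\gamma)}\prod_i(h_i^{k_i}/k_i!)\prod_lp_n(c_l)$. In the walk case, let $k'$ be the number of large jumps of ordinary class. There are at least $n^{k'}/C$ ways to place them. Each placement has probability at least $\frac12n^{-k'}\prod_lp_n(c_l)$, because $\P(|Y|\le\gamma)^n\ge1/2$. In both cases,
\[
\P(E_1)\ge C^{-1}\prod_lp_n(c_l).
\]

\emph{Step 2: the small jumps.} Condition on large jumps that realize $E_1$. The vectors $u(H_i)$ are then independent, with logarithmic moment generating functions $\tilde h_i\Lambda_n$. Put $x_i=\sigma_i\nabla\Lambda_n(\theta_i)$. The first-order condition for \eqref{eq:Phi} gives $|g_i-x_i|\le2\delta$ and $\theta_i\cdot(g_i-x_i)=2\delta|\theta_i|$. Hence
\[
|x_i|=O(\rho),\qquad\theta_i\cdot x_i-\sigma_i\Lambda_n(\theta_i)=I_i.
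\]
Under the tilt $\theta_i$, the vector $u(H_i)$ has mean $(\tilde h_i/\sigma_i)x_i$. The small variation of $H_i$ is the last coordinate of $u(H_i)+\tilde h_im_n$, so its mean is $O(\rho)$. A small jump satisfies $|\hat y|^2\le2\gamma|y|$. The sum of the variances of the coordinates of $u(H_i)$ is therefore $O(\gamma\rho)=O(\rho^5)$, which is at most $\delta^2/16$. By Chebyshev's inequality, the event
\[
E_{2,i}=\big\{|u(H_i)-(\tilde h_i/\sigma_i)x_i|\le\delta/2\big\}
\]
has tilted probability at least $3/4$. On this event, the density of the tilt is at most $\exp\{(\tilde h_i/\sigma_i)I_i+\delta|\theta_i|/2\}$. Since $\tilde h_i\le\sigma_i$ and $I_i\ge0$, the conditional $\P$-probability of $E_{2,i}$ is at least $\frac34e^{-I_i-\delta|\theta_i|/2}$. Thus $E=E_1\cap\bigcap_iE_{2,i}$ satisfies $\P(E)\ge\Gamma_n(\omega)/C$.

\emph{Step 3: the error on one interval.} Work on $E$. By \eqref{eq:h}, $|u(H_i)-u_i|=O(\delta)$. It follows that the small variation of $\eta$ on $H_i$ is $O(\rho)$. Next,
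\[
z(H_i)-z_i=u(H_i)-u_i+\tilde h_im_n-\tilde s_im_{n_0}.
\]
By \eqref{eq:sigma} and \eqref{eq:h}, $|\tilde h_i-\tilde s_i|\le9\delta+k_i/n_0$. Together with \eqref{eq:n1}, this gives
\begin{equation}\label{eq:z}
|z(H_i)-z_i|=O(\delta+k_i\rho\gamma)=O(\rho)\,(\rho+k_i\gamma).
\end{equation}
Let $i<K$. Then $s_i$ plus the last coordinate of $z_i$ is at least $\rho$. Also $h_i\ge s_i-O(\delta)$, and each large jump adds at least $\gamma$ to $v_\eta(H_i)$. The last coordinate of \eqref{eq:z} now yields
\[
h_i+v_\eta(H_i)\ge(1-O(\rho))(\rho+k_i\gamma)\ge\tfrac12(\rho+k_i\gamma).
\]
Consequently,
\begin{equation}\label{eq:rel}
|z(H_i)-z_i|=O(\rho)\,\big(h_i+v_\eta(H_i)\big)\qquad\text{for }i<K.
\end{equation}

\emph{Step 4: the time change.} Move each $\tau_i$ with $0<i<K$ to the right by less than $\delta$, without reaching a later jump time of $\omega$ or $\tau_{i+1}$. Each segment keeps its jumps, and the large jumps of ordinary class are now interior to their segments. Hence there is a piecewise linear time change $\lambda$ that maps $H_i$ onto the $i$-th shifted segment, and the times of the large jumps of $\eta$ onto those of $\omega$. A terminal jump, if there is one, occurs at time $1$ in both paths. Corresponding endpoints differ by $O(\delta)$ and all the intervals have length $O(\rho)$. So $\|\lambda-id\|_\infty=O(\rho)$.

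Let $e=T_\eps\eta-(T_\eps\xi_\omega)\circ\lambda$ and $s<t$. There are four contributions to $e(t)-e(s)$.
\begin{itemize}
\item The drift contributes at most $2|\mu|\,\|\lambda-id\|_\infty=O(\rho)$.
\item Corresponding large jumps $y,y'$ lie in the same cell. The map $\pi_\eps$ is $1$-Lipschitz and $\pi_\eps=\pi_\eps\circ\pi_\rho$, so $|\pi_\eps(y)-\pi_\eps(y')|\le\rho\gamma$. The large jumps therefore contribute at most $\rho\,v_\eta(s,t]$.
\item By \eqref{eq:rel}, the small jumps in the intervals $H_i\subseteq(s,t]$ with $i<K$ contribute $O(\rho)(1+v_\eta(s,t])$.
\item At most three other intervals meet $(s,t]$. On each of them both paths have small variation $O(\rho)$, so their small jumps contribute $O(\rho)$.
\end{itemize}
Thus $|e(t)-e(s)|=O(\rho)(1+v_\eta(s,t])$. Since $\rho$ is small enough in terms of $\eps$, $m$ and $|\mu|$, we conclude that $\eta\in\{\xi_\omega\}^\eps$.
\end{proof}

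\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Consider all configurations, at all scales at least $n_1$, whose paths lie in $A$. Apply Result~\ref{res:Hig} to the set of their words. We obtain finitely many such configurations $\omega_1,\ldots,\omega_q$, with the property that every such configuration dominates one of them. Take $n$ large enough for both lemmas to hold for each of $\omega_1,\ldots,\omega_q$.

Let $\omega'$ be the sampled configuration. Since $\Q_n\ll\P$, it avoids the null set of Lemma~\ref{lem:upper} almost surely. If its path is not in $A$, then $Z_n=0$. Otherwise $\omega_i\preceq\omega'$ for some $i$, and
\[
Z_n\le\frac{2^{j+1}}{R_{n,j}(\omega')}\le C\,\Gamma_n(\omega_i)\le C'\,\P(\X\in\{\xi_{\omega_i}\}^\eps)\le C'\,\P(\X\in A^\eps).
\]
The moment bound follows because $\E^{\Q_n}Z_n=\P(\X\in A)$.

(ii) Use the same inequalities with $\omega'$ itself in place of $\omega_i$. On $\{v_{\X}\le V\}$ we have $K\le1+(1+V)/\rho$ and $k\le V/\gamma$. The constants of the two lemmas are therefore uniform.
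\end{proof}

\subsection*{The corollaries}

Let $\zeta_n^\alpha$ be the step function formed by the jumps of $\X$ with norm larger than $\alpha$.

\begin{lemma}\label{lem:conc}
Let $\mu=\E W$ and $\E|W|^{1+\kappa}<\infty$ with $\kappa\in(0,1]$. For all $r,M>0$ there are $\alpha\in(0,1)$ and $V<\infty$ such that
\[
\P(\|\X-\zeta_n^\alpha\|_\infty>r)+\P(v_{\X}>V)=O(n^{-M}).
\]
\end{lemma}

\begin{proof}
We have $n\E\min(|Y|,1)^2\le n^{-\kappa}\E|W|^{1+\kappa}$. The mean of $\X-\zeta_n^\alpha$ tends to zero uniformly on $[0,1]$. Apply Result~\ref{res:Ben} to each centered coordinate, with $b=2\alpha$ and $x=r/(2d)$. This bounds the first probability by $O(n^{-\kappa r/(4d\alpha)})$. The variable $v_{\X}$ has mean at most $m$ and summands in $[0,1]$. Result~\ref{res:Ben} bounds the second probability by $O(n^{-\kappa(V-m)})$. Take $\alpha$ small and $V$ large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cones}]
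We may remove from $A$ all paths with a jump outside the cones. This changes neither $Z_n$ nor $\P(\X\in A)$, and it preserves \eqref{eq:alt}. By Theorem~\ref{thm:main}, it suffices to find $\eps$ with $\P(\X\in A^\eps)=O(\P(\X\in A))$.

Fix an integer $L\ge M/\kappa$, and write $|l|=\sum_il_i$. Choose $r>0$ smaller than all the positive numbers among $d_J(A,\D_l)$, $|l|<L$. Take $\alpha$ and $V$ from Lemma~\ref{lem:conc}, applied with $r/2$ and $M$. The probability of at least $L$ jumps larger than $\alpha$ is at most $(n\P(|W|>\alpha n))^L=O(n^{-M})$. So, outside an event of probability $O(n^{-M})$, the paths $\eta=\X$ and $\zeta=\zeta_n^\alpha$ satisfy
\[
\|\eta-\zeta\|_\infty\le r/2,\qquad v_\eta\le V,\qquad\zeta\in\D_l\text{ for some }|l|<L.
\]

Suppose in addition that $\eta\in A^\eps$, with witness $\xi$, and put $\xi'=\xi\circ\lambda$. Let $\mathcal T$ be the set of times at which $\eta$ or $\xi'$ has a jump larger than $1/\eps$. By \eqref{eq:jumps}, at such a time both jumps have norm at least $1/\eps-2\eps$, and the angle between them tends to zero with $\eps$. The cones meet the unit sphere in disjoint compact sets. For small $\eps$, the two jumps therefore lie in the same cone, and the time is a jump time of $\zeta$.

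Replace the jumps of $\zeta$ at the times in $\mathcal T$ by those of $\xi'$. This gives $\zeta'\in\D_l$, and
\[
\xi'-\zeta'=(T_\eps\xi'-T_\eps\eta)+(\eta-\zeta)+\sum_{t\in\mathcal T}\big(\pi_\eps(\Delta\eta(t))-\pi_\eps(\Delta\xi'(t))\big)\1_{[t,1]}.
\]
Hence $\|\xi'-\zeta'\|_\infty\le\eps(1+V)+r/2+2\eps L$, which is less than $r$ for small $\eps$. Since $\D_l$ is invariant under time changes, $d_J(A,\D_l)<r$. So $d_J(A,\D_l)=0$, and $l$ satisfies the second alternative in \eqref{eq:alt}. For each such $l$, dominated variation gives
\[
\P(\zeta_n^\alpha\in\D_l)\le\prod_i\big(n\bar F_i(\alpha n)\big)^{l_i}=O(h_l(n))=O(\P(\X\in A)).
\]
Summing over $|l|<L$ proves the first claim.

The last claim follows from Result~\ref{res:RBZ}, because $\mathcal I(l)>\mathcal I(l^*)$ implies $h_l=o(h_{l^*})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
Given $\eps_0$ and $V$, choose $\eps$ with $\eps(1+V)\le\eps_0$ and $1/\eps-2\eps>V$. Suppose that $\X\in A^\eps$ and $\sum_{k\le N(n)}|W_k|\le Vn$. By \eqref{eq:jumps}, $T_\eps$ changes neither $\X$ nor its witness, and $d_J(\X,A)\le\eps_0$. Theorem~\ref{thm:main} therefore gives
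\[
\E^{\Q_n}Z_n^2\le C\,\P(\X\in A)\Big(\P(d_J(\X,A)\le\eps_0)+\P\Big(\sum_{k\le N(n)}|W_k|>Vn\Big)\Big).
\]
Let $n\to\infty$, and then let $\eps_0\downarrow0$ and $V\to\infty$. We obtain $\limsup_nb_n^{-1}\log\E^{\Q_n}Z_n^2\le-2I$. Jensen's inequality gives the matching lower bound.
\end{proof}

\subsection*{The limits of universality}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
In both the walk case and the Poisson case, $S_n=n\X(1)$ is a centered random walk whose increments are unbounded above. Put $f_n(a)=\P(S_n\ge an)$. Consider the event that exactly one $W_k$ exceeds $2an$ and that the remaining part of $S_n$ is at least $-an$. The law of large numbers shows that
\begin{equation}\label{eq:onejump}
f_n(a)\ge\tfrac12n\bar F(2an)\qquad\text{for large }n.
\end{equation}

\emph{(a) implies (b).} By \eqref{eq:onejump}, $f_n(a)\ge n^{-M}$ for some $M$ and all large $n$. Take $\alpha$ and $V$ from Lemma~\ref{lem:conc} with $r=a/4$. Choose $\eps$ with $\eps(1+V)\le a/2$ and $1/\eps-2\eps>1$.

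Let $A=\{\xi:\xi(1)\ge a\}$, and suppose that $\X\in A^\eps$, $v_{\X}\le V$ and $\|\X-\zeta_n^\alpha\|_\infty\le a/4$. We claim that $\X$ has an upward jump larger than $\alpha$. If the witness $\xi$ has an upward jump larger than $1/\eps$, this follows from \eqref{eq:jumps}. Otherwise $T_\eps\xi(1)\ge\xi(1)\ge a$, so $T_\eps\X(1)\ge a/2$ and $T_\eps\zeta_n^\alpha(1)\ge a/4$, which again proves the claim. Hence
\[
\P(\X\in A^\eps)\le n\bar F(\alpha n)+O(n^{-M})=O(f_n(a))
\]
by \eqref{eq:onejump} and dominated variation. Theorem~\ref{thm:main} gives (b).

It is clear that (b) implies (c). We prove that \emph{(c) implies (a)} in three steps. Let $\Q_n'$ be the measures in (c). For an integer $C$, let $J_C$ be the set of $a$ in the given interval such that $\mathcal M(\Q_n',\{S_n\ge an\})\le Cf_n(a)^2$ for all $n\ge C$. These sets cover the interval. By Baire's theorem, some $J_C$ is dense in a subinterval $(a_0,a_1)$.

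\emph{Step 1: there is $c>0$ with $f_n(x+1/n)\ge cf_n(x)$ for all $n$ and all $x\le a_1$.} Let $q=\P(S_1\ge a_1)>0$, so that $f_n(x)\ge q^n$. Choose $b$ with $\P(S_1>b)^{1/2}\le q/4$. The probability that more than half of the $n$ increments exceed $b$ is at most $2^n(q/4)^n\le f_n(x)/2$. By exchangeability,
\[
\P(S_n\ge xn,\ S_n-S_{n-1}\le b)\ge f_n(x)/4.
\]
So $\P(S_{n-1}\ge xn-b)\ge f_n(x)/4$, and we may take $c=\P(S_1\ge b+1)/4$.

\emph{Step 2: there are $0<a<a'$ with $f_n(a)=O(f_n(a'))$.} Take $a\in J_C\cap(a_0,a_1)$ and $a'\in(a,a_1)$. Fix $n\ge C$ with $a'+1/n<a_1$. Start from $x_0=a$. Given $x_i$, let $y_i=\inf\{x:f_n(x)\le f_n(x_i)/2\}$. Stop if $y_i>a'$. Otherwise choose $x_{i+1}\in J_C\cap(y_i,y_i+1/n)$. By Step 1,
\[
\tfrac c2f_n(x_i)\le f_n(x_{i+1})\le\tfrac12f_n(x_i).
\]
The events $B_i=\{x_in\le S_n<x_{i+1}n\}$ are disjoint. They satisfy $\P(B_i)\ge f_n(x_i)/2$ and $\mathcal M(\Q_n',B_i)\le Cf_n(x_i)^2$. By \eqref{eq:CS}, $\Q_n'(B_i)\ge1/(4C)$. The construction therefore stops at some $i\le4C$, and then
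\[
f_n(a')\ge\tfrac12f_n(x_i)\ge\tfrac12(c/2)^{4C}f_n(a).
\]

\emph{Step 3: dominated variation.} Choose $\vartheta>1$ with $\vartheta a<a'$. For large $n$ and $n\le n'\le\vartheta n$, Step 2 and the law of large numbers give
\[
f_{n'}(a)\ge f_n(a')\,\P\big(S_{n'-n}\ge-(a'-\vartheta a)n\big)\ge c_1f_n(a)
\]
with $c_1>0$. Iterating this bound has two consequences for large $n$. First, $f_n(a)\ge n^{-M}$ for some $M$. Second, for each positive integer $L$ we have $f_{Ln}(a)\ge c_Lf_n(a)$ with $c_L>0$.

Lemma~\ref{lem:conc}, with $r=a/2$ and exponent $M+1$, gives an $\alpha$ such that $f_n(a)\le n\bar F(\alpha n)+O(n^{-M-1})$. Hence $f_n(a)\le2n\bar F(\alpha n)$ for large $n$. Take $L\ge8a/\alpha$. By \eqref{eq:onejump},
\[
\bar F(8an)\ge\bar F(\alpha Ln)\ge\frac{f_{Ln}(a)}{2Ln}\ge\frac{c_L}{4L}\,\bar F(2an).
\]
Every large $x$ lies in $[2an,4an]$ for some $n$. Therefore $\bar F(2x)\ge c_L\bar F(x)/(4L)$ for all large $x$.
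\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:neg}]
(i) We may assume that $\P(B_0)>0$. Since $\P$ has no atoms, there is an event $B'\subseteq B_1$ with $\P(B')=\P(B_0)$ on which $L$ is at least as large as on $B_1\setminus B'$. By \eqref{eq:CS},
\[
\mathcal M(\Q,B')\ge\frac{\P(B_0)}{\P(B_1)}\,\mathcal M(\Q,B_1)\ge\P(B_0)\P(B_1).
\]
Take $B=B_0\cup B'$.

(ii) For $k\ge1$, let $n_k=4^{k^2}$ and $O_k=\{2(k^2+i)+1:1\le i\le k\}$. The $O_k$ are disjoint sets of odd integers. Let $W$ take the value $n_ko$, for $o\in O_k$ and $k\ge1$, with probability proportional to $n_{k+1}^{-2}$. Its mean is finite. At scale $n_k$, every jump is at most $1/2$, or belongs to $O_k$, or is an even integer.

For $o\in O_k$, let $B_{k,o}$ be the event at scale $n_k$ that $o$ occurs as a jump and no other element of $O_k$ does. These $k$ events are disjoint, so some $o_k\in O_k$ has $\Q_{n_k}'(B_{k,o_k})\le1/k$. Let $A$ be the set of paths that have a jump in $\{o_1,o_2,\ldots\}$.

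A path at distance less than $1/4$ from $A$ has a jump at distance less than $1/2$ from some $o_i$. At scale $n_k$, that jump must be $o_k$. So at this scale the events $\{\X\in A\}$ and $\{d_J(\X,A)<1/4\}$ have the same probability, which we call $P_k$. Since $n_k\P(W\in n_kO_k)\to0$, we have $\P(B_{k,o_k})=(1-o(1))P_k$. By \eqref{eq:CS}, the second moment for $A$ at scale $n_k$ is at least $(1-o(1))\,kP_k^2$.
\end{proof}

\end{document}
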